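\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Coin}{\mathsf{Coin}}
\newcommand{\PM}{\mathsf{PM}}
\newcommand{\bal}{\operatorname{bal}}
\newcommand{\dis}{\operatorname{dis}}

\begin{document}

\title{Lower bounds for circular Frege proofs of bounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that circular Frege refutations of depth $d$ of the parity principle on $2N+1$ points have size $2^{N^{\Omega(1/d)}}$, however large their flows are. We also give formulas that have polynomial-size circular resolution refutations, but need exponential flows in every depth-$d$ circular refutation of size below this bound.
\end{abstract}

\section{Introduction}
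\label{s1}

The circular proofs of Atserias and Lauria \cite{AL} are propositional proofs whose graphs may have cycles. Each inference carries a positive flow, and a formula that is not a hypothesis must be produced at least as often as it is consumed. Circular resolution is polynomially equivalent to the Sherali--Adams system and has short proofs of the pigeonhole principle, while circular Frege is no stronger than ordinary Frege \cite{AL}. Between the two lie the circular Frege systems of bounded depth. Bonacina and Bonet \cite{BB} studied closely related depth-$d$ versions of Sherali--Adams. They connected these to bounded-depth Frege with pigeonhole axioms when coefficients are written in unary, and with weighted pigeonhole axioms when they are written in binary.

Two basic questions remain after these works. The first is whether any formula is hard for circular proofs of every constant depth. The classical hard example for ordinary proofs of constant depth is the pigeonhole principle \cite{Ajt94,KPW,PBI}, which is easy here. Ajtai \cite{Ajt90} and Beame and Pitassi \cite{BP} proved that the parity principle stays hard in the presence of unweighted pigeonhole axioms. Degree lower bounds are known for an extension of Sherali--Adams to DNF formulas \cite{FGIM}. As far as we know, it had not been excluded that circular proofs of some constant depth simulate all Frege proofs.

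The second question is whether large flows matter beyond resolution. G\"o\"os et al.\ \cite{GHJ} showed that Sherali--Adams with unary coefficients does not simulate resolution. This gives no separation at greater depth, because a resolution refutation can be turned into a tree-like refutation of depth two, and a tree-like refutation needs only unit flows.

In this paper, we answer both questions. The parity principle requires circular refutations of size $2^{N^{\Omega(1/d)}}$ in depth $d$, which is optimal up to the constant in the exponent. A principle about the exchange of coins has short circular resolution refutations, but in depth $d$ it requires either size $2^{N^{\Omega(1/d)}}$ or total flow $2^N$. Consequently, bounded-depth Frege with pigeonhole axioms does not simulate Sherali--Adams.

We use the evaluations of Kraj\'{\i}\v{c}ek, Pudl\'ak and Woods \cite{KPW} and a switching lemma proved by Razborov's encoding method \cite{Raz,Beame}. For ordinary proofs, exponents of order $1/d$ are due to H\aa stad \cite{Has21,Has23}, from whom we take the idea of returning to a graph of bounded degree after each restriction. We then weight the branches of decision trees by falling factorials with fractional arguments, as in \cite{Gri,MS}. Weights that satisfy the axioms only approximately have been used to bound Sherali--Adams coefficients, for example in \cite{dRPR}.

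Section \ref{s2} contains the definitions and the two main theorems. In Section \ref{s3} we introduce decision trees and reductions between hypergraphs, and in Section \ref{s4} we replace formulas of small depth by shallow trees. The lower bounds are proved in Section \ref{s5}. In Section \ref{s6} we give the upper bound and compare circular proofs with ordinary ones. Section \ref{s7} lists some remaining questions.

\section{Preliminaries}
\label{s2}

In this section we recall circular proofs and state our results.

As in \cite{AL}, \emph{formulas} are built from literals by $\vee$ and $\wedge$. These operations are treated as associative, commutative and idempotent, with neutral elements $\bot=\bigvee\emptyset$ and $\top=\bigwedge\emptyset$. Thus a \emph{disjunction} has the form $\bigvee\Delta$, where $\Delta$ is a finite set of literals and conjunctions and $|\Delta|\neq1$. \emph{Conjunctions} are described dually. By $\overline A$ we denote the De Morgan dual of $A$. Put $\dis(\bigvee\Delta)=\Delta$, and put $\dis(A)=\{A\}$ if $A$ is not a disjunction. Then
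\[
\dis(A\vee B)=\dis(A)\cup\dis(B).
\]
Literals have depth $0$ and size $1$. The \emph{depth} of $\bigvee\Delta$ or $\bigwedge\Delta$ is one plus the maximal depth of a member of $\Delta$, where $\max\emptyset=0$. Its \emph{size} is one plus the sum of the sizes of the members of $\Delta$.

The rules are the following:
\begin{gather*}
\mathsf{ax}\ \frac{}{A\vee\overline A}\,,\qquad
\mathsf{cut}\ \frac{C\vee A\qquad D\vee\overline A}{C\vee D}\,,\qquad
\wedge\ \frac{C\vee A\qquad D\vee B}{C\vee D\vee(A\wedge B)}\,,\\[2mm]
\mathsf{weak}\ \frac{C}{C\vee D}\,,\qquad
\mathsf{split}\ \frac{C}{C\vee A\qquad C\vee\overline A}\,.
\end{gather*}
\begin{center}
\textbf{Fig. 1.} The rules of circular Frege
\end{center}
The rule $\mathsf{split}$ has two conclusions. An \emph{ordinary} proof is a sequence of formulas constructed by the first four rules in the usual way.

An \emph{inference} is an instance of a rule, identified with its lists of premises and conclusions. Consider a finite set of inferences in which each inference $I$ has a positive integer \emph{flow} $F(I)$. The \emph{balance} $\bal(A)$ is the sum of the flows of the inferences with conclusion $A$ minus the sum of the flows of the inferences with premise $A$. Occurrences are counted with multiplicity. Such a set is a \emph{circular refutation} of a set $\Psi$ of nonempty clauses if
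\[
\bal(\bot)>0\qquad\text{and}\qquad\bal(A)\geqslant0\ \text{ for all }A\notin\Psi .
\]
Its \emph{lines} are the premises and conclusions of its inferences. Its \emph{size} is the sum of the sizes of its distinct lines, and its \emph{total flow} is $\sum_IF(I)$. It has \emph{depth $d$} if all lines have depth at most $d$. In \emph{circular resolution}, all lines are clauses.

The definition in \cite{AL} allows real flows and several copies of a line. This makes no difference for size lower bounds. The balance conditions form a homogeneous rational system, so flows can be made integral, and copies can be merged by adding their balances. Whenever our constructions produce the same inference several times, we add its flows.

For any real-valued function $Z$ on the lines, we have
\begin{equation}\label{eq:balance}
\sum_A\bal(A)Z(A)=\sum_IF(I)\Bigl(\sum_{A\text{ conclusion of }I}Z(A)-\sum_{A\text{ premise of }I}Z(A)\Bigr).
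\end{equation}
Under any truth assignment, an inference has at most as many false conclusions as false premises. Taking for $Z$ the indicator of falsity, we see that every assignment falsifies a member of $\Psi$ that occurs in the refutation. So circular refutations are sound.

All our \emph{hypergraphs} are finite and nonempty, and their edges are sets of two or three vertices. For a hypergraph $H$, the set $\PM(H)$ says that $H$ has a perfect matching. It consists of the clauses
\[
C_v=\bigvee_{e\ni v}x_e\quad(v\text{ a vertex}),\qquad
\overline{x_e}\vee\overline{x_f}\quad(e\neq f,\ e\cap f\neq\emptyset).
\]

Fix $N\geqslant1$. We treat two cases in parallel. Each is given by a set $W$ of \emph{values} and a number $\delta$:
\begin{itemize}
\item the \emph{parity case}: $W=\{1\}\subset\mathbb Z/2\mathbb Z$ and $\delta=0$;
\item the \emph{coin case}: $W=\{\pm2^i\mid0\leqslant i\leqslant N\}\subset\mathbb Z$ and $\delta=2^{-N}$.
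\end{itemize}
The hypergraph $K(m)$ has $2m$ vertices of each value in $W$ and one more vertex of value $1$. Its edges are all pairs and triples of vertices whose values sum to zero. The \emph{type} of an edge is the multiset of its values. In the parity case there is a single type, and $K(m)$ is the complete graph on $2m+1$ vertices. In the coin case the types are
\[
P_i=\{2^i,-2^i\}\ \ (0\leqslant i\leqslant N),\qquad
Q_i^{\pm}=\{\pm2^i,\pm2^i,\mp2^{i+1}\}\ \ (0\leqslant i<N).
\]
In both cases, a value occurs in at most three types.

We denote $\PM(K(N))$ by $\Par_N$ in the parity case and by $\Coin_N$ in the coin case. Both sets have size $N^{O(1)}$. They are unsatisfiable because the values of all vertices sum to $1$. Informally, $\Coin_N$ asserts that two piles of coins of different worth can be exchanged by fair one-for-one and two-for-one trades.

\begin{thm}\label{parity}
There is a constant $c\in(0,1)$ such that, for all $N,d\geqslant1$, every circular refutation of $\Par_N$ of depth $d$ has size at least $2^{N^{c/d}}$.
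\end{thm}

\begin{thm}\label{coins}
The set $\Coin_N$ has a circular resolution refutation of size $N^{O(1)}$ and total flow $2^NN^{O(1)}$. For the same constant $c$ and all $N,d\geqslant1$, every circular refutation of $\Coin_N$ of depth $d$ and size less than $2^{N^{c/d}}$ has total flow greater than $2^N$.
\end{thm}

\section{Decision trees and reductions}
\label{s3}

In this section we describe the hypergraphs through which a refutation will be passed.

A \emph{matching} is a set of pairwise disjoint edges. Two matchings are \emph{compatible} if their union is a matching. A \emph{decision tree} over $H$ is a finite tree whose nodes carry matchings of $H$, with $\emptyset$ at the root. Each node is either an \emph{output node}, which has a label $0$ or $1$ and no children, or a \emph{query node}, which is labelled by a vertex. A query node with matching $\sigma$ and vertex $v$ has one child for each edge $e\ni v$ such that $\sigma\cup\{e\}$ is a matching, and this child carries $\sigma\cup\{e\}$. So it has exactly one child if $\sigma$ covers $v$, and otherwise it may have none.

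The \emph{height} of a tree is the greatest number of query nodes on a path from the root. An \emph{$a$-branch} is the matching of an output node labelled $a$. Notice that the branches of distinct output nodes are incompatible.

A \emph{reduction of $H$ to $H'$} is a mapping $\varphi$ from matchings of $H'$ to matchings of $H$ such that
\begin{enumerate}
\item $\tau\subseteq\tau'$ implies $\varphi(\tau)\subseteq\varphi(\tau')$;
\item for each vertex $v$ of $H$ there is a vertex $v^\varphi$ of $H'$ such that $\varphi(\tau)$ covers $v$ whenever $\tau$ covers $v^\varphi$.
\end{enumerate}
A composition of reductions is a reduction.

\begin{lem}\label{pullback}
Let $\varphi$ be a reduction of $H$ to $H'$ and let $T$ be a decision tree over $H$. There is a decision tree $T^\varphi$ over $H'$, of no greater height, such that $\varphi(\tau)$ contains an $a$-branch of $T$ for every $a$-branch $\tau$ of $T^\varphi$. The construction commutes with exchanging the labels $0$ and $1$.
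\end{lem}
\begin{proof}
We simulate $T$, starting from the roots. To a node of $T^\varphi$ with matching $\tau$ we assign a node of $T$ with matching $\sigma\subseteq\varphi(\tau)$. If the latter is an output node, we copy its label. If it queries $v$, we query $v^\varphi$. After an answer $f$, the matching $\varphi(\tau\cup\{f\})$ contains $\sigma$ and a unique edge $e\ni v$. Hence the node of $T$ has a child carrying $\sigma\cup\{e\}$, and we continue from this child. \qed
\end{proof}

A \emph{$W$-hypergraph} is a hypergraph without isolated vertices whose vertices have values in $W$, subject to two conditions. The values on each edge sum to zero, and some matching covers all vertices except one vertex of value $1$. Its \emph{width} is the greatest number of vertices of the same value. Its \emph{degree} is the greatest number of edges through a vertex. Each $K(m)$ is a $W$-hypergraph.

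\begin{lem}\label{embedding}
The hypergraph $K(N)$ reduces to every $W$-hypergraph $H$ of width at most $N$.
\end{lem}
\begin{proof}
Take a matching of $H$ that misses only a vertex $v_0$ of value $1$. Let $s_a\leqslant N$ be the number of vertices of value $a$ other than $v_0$. Add to $H$ a copy of every vertex other than $v_0$, with the opposite value. The copy of the matching partitions the new vertices into pairs and triples of sum zero.

Apart from $v_0$, there are now $s_a+s_{-a}\leqslant2N$ vertices of value $a$. This number is the same for $a$ and $-a$, and it is even if $a=-a$. So we can raise it to $2N$ by adding pairs of vertices with opposite values. This identifies $H$ with a subhypergraph of $K(N)$ and gives a matching $\rho$ of $K(N)$ that covers exactly the vertices outside $H$. The mapping $\tau\mapsto\rho\cup\tau$ is a reduction. \qed
\end{proof}

\begin{lem}\label{sparse}
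For any $W$-hypergraph $H$ of width $s$ and degree $D$, there is a $W$-hypergraph $H^\circ$ of width at most $2Ds$ and degree at most $3$ that reduces to $H$.
\end{lem}
\begin{proof}
Let $v$ be a vertex of $H$ of value $a$, lying on the edges $e_1,\dots,e_t$. Replace $v$ by a path
\[
(v,e_1),\ u_1,\ (v,e_2),\ u_2,\ \dots,\ u_{t-1},\ (v,e_t)
\]
of new vertices. The vertices $(v,e_i)$ get the value $a$ and the vertices $u_i$ get the value $-a$. Replace each edge $e$ of $H$ by $\hat e=\{(v,e)\mid v\in e\}$. The resulting hypergraph $H^\circ$ has the required width and degree and no isolated vertices, and its edges have sum zero.

For $v\in e$, there is a unique matching $\mu_{v,e}$ of the path of $v$ that misses only $(v,e)$. Put
\[
\varphi(\tau)=\bigcup_{e\in\tau}\Bigl(\{\hat e\}\cup\bigcup_{v\in e}\mu_{v,e}\Bigr).
\]
This is a matching, and it covers exactly the paths of the vertices covered by $\tau$. So $\varphi$ is a reduction. If $\tau$ misses only $v_0$ and $e\ni v_0$, then $\varphi(\tau)\cup\mu_{v_0,e}$ misses only $(v_0,e)$, which has the same value as $v_0$. \qed
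\end{proof}

The \emph{blow-up} $G[n]$ of a hypergraph $G$ is defined as follows. Each vertex $u$ is replaced by a class $V_u$ of $n\deg(u)+1$ vertices, which inherit its value if it has one. Each edge $e$ is replaced by all sets consisting of one vertex from $V_u$ for each $u\in e$. These are the edges of \emph{shape} $e$.

A matching $M$ of $G[n]$ is \emph{full} if it has exactly $n$ edges of each shape. Full matchings exist, and each of them leaves one vertex in every class uncovered. These vertices span a copy of $G$. Let $\psi_M(\tau)$ be the union of $M$ with the image of $\tau$ in this copy. Then $\psi_M$ is a reduction of $G[n]$ to $G$.

\begin{lem}\label{blowup}
If $G$ is a $W$-hypergraph of width $s$ and degree at most $3$, then $G[n]$ is a $W$-hypergraph of width at most $4ns$ and degree at most $48n^2$.
\end{lem}
\begin{proof}
Classes have at most $4n$ elements, and each vertex lies on edges of at most three shapes. If $\tau$ misses exactly one vertex, then $\psi_M(\tau)$ misses exactly one vertex, of the same value. \qed
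\end{proof}

\section{Depth reduction}
\label{s4}

In this section we assign shallow decision trees to all formulas of a given small set. Let $k\geqslant k_0$ be an integer, where $k_0$ is a sufficiently large absolute constant, and put
\[
h=3k,\qquad L=20h,\qquad n=k^{12}.
\]
In the next lemma it is essential that $n$ is polynomial in $k$, although $G$ may be exponentially large.

\begin{lem}[switching]\label{switching}
Let $G$ be a hypergraph of degree at most $3$ with at most $2^k$ edges. Suppose we are given at most $2^k$ sets $\mathcal F$, each consisting of matchings of $G[n]$ with at most $h$ edges. Then there are a full matching $M$ and decision trees $T_{\mathcal F}$ over $G$ of height at most $h$ such that, for each given $\mathcal F$,
\begin{enumerate}
\item if $\tau$ is a $1$-branch of $T_{\mathcal F}$, then $\psi_M(\tau)$ contains a member of $\mathcal F$;
\item if $\tau$ is a $0$-branch of $T_{\mathcal F}$, then $\psi_M(\tau)$ is incompatible with every member of $\mathcal F$.
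\end{enumerate}
\end{lem}
We prove this lemma in the Appendix.

Suppose that trees $T_A$ over $H$ are assigned to some formulas $A$. A matching $\tau$ \emph{forces $A$ to $a$} if every branch of $T_A$ compatible with $\tau$ is an $a$-branch. Forcing is preserved when $\tau$ is extended, and every $a$-branch of $T_A$ forces $A$ to $a$.

Let $\Gamma$ be a finite set of formulas closed under subformulas and duals. An \emph{evaluation of $\Gamma$ over $H$} consists of a reduction $\varphi$ of $K(N)$ to $H$ and of decision trees $T_A$ over $H$ of height at most $h$, one for each $A\in\Gamma$, such that:
\begin{itemize}
\item[(E1)] $e\in\varphi(\tau)$ for each $1$-branch $\tau$ of $T_{x_e}$, and $\{e\}$ is incompatible with $\varphi(\tau)$ for each $0$-branch $\tau$ of $T_{x_e}$;
\item[(E2)] $T_{\overline A}$ is obtained from $T_A$ by exchanging the labels $0$ and $1$;
\item[(E3)] each $1$-branch of $T_A$ forces some member of $\dis(A)$ to $1$, and each $0$-branch of $T_A$ forces all members of $\dis(A)$ to $0$.
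\end{itemize}
Condition (E3) holds automatically if $A$ is not a disjunction.

\begin{lem}\label{transfer}
Let $(\varphi,(T_A))$ be an evaluation of $\Gamma$ over $H$, and let $\psi$ be a reduction of $H$ to $H'$.
\begin{enumerate}
\item If $\psi(\tau)$ forces $A$ to $a$ with respect to $T_A$, then $\tau$ forces $A$ to $a$ with respect to $T_A^\psi$.
\item $(\varphi\circ\psi,(T^\psi_A))$ is an evaluation of $\Gamma$ over $H'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau'$ be a $b$-branch of $T_A^\psi$ compatible with $\tau$. The matching $\psi(\tau\cup\tau')$ contains both $\psi(\tau)$ and a $b$-branch of $T_A$. Hence $b=a$, which proves the first claim.

If $\tau$ is an $a$-branch of $T^\psi_A$, then $\psi(\tau)$ contains an $a$-branch of $T_A$. So (E1) follows from the monotonicity of $\varphi$, and (E3) follows from the first claim. Condition (E2) holds by Lemma \ref{pullback}. \qed
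\end{proof}

\begin{prop}\label{evaluation}
Let $\Gamma$ be a set of formulas of depth at most $d$, where $d\geqslant1$, closed under subformulas and duals. If $|\Gamma|\leqslant2^k$, $2|W|N\leqslant2^k$ and $k^{50d}\leqslant N$, then $\Gamma$ has an evaluation over $K(3L)$.
\end{prop}
\begin{proof}
Define
\[
H_0=K(3L),\qquad G_i=H_{i-1}^\circ,\qquad H_i=G_i[n]\qquad(1\leqslant i\leqslant d).
\]
The width of $H_0$ is $6L+1\leqslant4n$, and its degree is at most $3(4n)^2=48n^2$. By Lemmas \ref{sparse} and \ref{blowup}, all $H_i$ have degree at most $48n^2$, and all $G_i$ and $H_i$ have width at most
\[
4n(384n^3)^d\leqslant k^{13+37d}\leqslant N .
\]
In particular, $G_i$ has at most $\frac32|W|N\leqslant2^k$ edges.

Let $\Gamma_j$ consist of the formulas in $\Gamma$ of depth at most $j$. We show by induction on $j\leqslant d$ that $\Gamma_j$ has an evaluation over $H_{d-j}$.

For $j=0$, we first work over $K(N)$ with the identity reduction. The tree $T_{x_e}$ queries a vertex of $e$ and outputs $1$ just when the answer is $e$. Any other variable gets a constant tree, and negative literals get their trees by (E2). Lemmas \ref{embedding} and \ref{transfer} now give an evaluation over $H_d$.

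Suppose that $\Gamma_j$ has an evaluation over $H_i=G_i[n]$, where $i=d-j\geqslant1$. For each disjunction $A\in\Gamma$ of depth $j+1$, let $\mathcal F_A$ be the set of all $1$-branches of the trees $T_B$ with $B\in\dis(A)$. Apply Lemma \ref{switching} to these sets, and transfer the evaluation of $\Gamma_j$ to $G_i$ along $\psi_M$. Put $T_A=T_{\mathcal F_A}$, and define $T_{\overline A}$ by (E2).

We check (E3) for $A$. If $\tau$ is a $1$-branch of $T_A$, then $\psi_M(\tau)$ contains a $1$-branch of the old tree of some $B\in\dis(A)$, so it forces $B$ to $1$. If $\tau$ is a $0$-branch, then $\psi_M(\tau)$ is incompatible with all these $1$-branches, so it forces every $B\in\dis(A)$ to $0$. By the first claim of Lemma \ref{transfer}, $\tau$ forces the same values with respect to the new trees.

Thus $\Gamma_{j+1}$ has an evaluation over $G_i$. By Lemmas \ref{sparse} and \ref{transfer}, it has one over $H_{i-1}$. \qed
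\end{proof}

\section{Lower bounds}
\label{s5}

For an ordinary refutation, an evaluation leads to a contradiction by induction on the lines. A circular refutation admits no such induction. In this section we instead construct a function $Z$ to which we can apply \eqref{eq:balance}.

\begin{lem}\label{weights}
There are positive numbers $w(\tau)$, defined for all matchings $\tau$ of $K(3L)$ with $|\tau|\leqslant L$, such that $w(\emptyset)=1$ and
\[
\Bigl(1-\frac\delta L\Bigr)w(\tau)\leqslant\sum_ew(\tau\cup\{e\})\leqslant w(\tau)
\]
for every vertex $v$ and every $\tau$ with $|\tau|<L$. The sum is over the edges $e\ni v$ such that $\tau\cup\{e\}$ is a matching.
\end{lem}
\begin{proof}
Let $s_a$ be the number of vertices of value $a$, so $s_1=6L+1$ and $s_a=6L$ otherwise. Let $m_{aJ}$ be the multiplicity of $a$ in the type $J$. We first find real numbers $y(J)\geqslant L$ such that
\begin{equation}\label{eq:fractional}
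s_a-\delta\leqslant\sum_Jm_{aJ}\,y(J)\leqslant s_a\qquad\text{for all }a\in W.
\end{equation}
In the parity case take $y=3L+\frac12$. In the coin case take
\begin{gather*}
y(Q_i^+)=L+2^{-i-1},\qquad y(Q_i^-)=L\qquad(0\leqslant i<N),\\
y(P_0)=4L,\qquad y(P_i)=3L-2^{-i}\quad(0<i<N),\qquad y(P_N)=5L-2^{-N}.
\end{gather*}
For $a=\pm1$, the sum in \eqref{eq:fractional} is $y(P_0)+2y(Q_0^\pm)=s_a$. For $a=\pm2^i$ with $0<i<N$, it is $y(P_i)+2y(Q_i^\pm)+y(Q_{i-1}^\mp)=6L$. For $a=-2^N$, it is $y(P_N)+y(Q^+_{N-1})=6L$. For $a=2^N$, it is $y(P_N)+y(Q^-_{N-1})=6L-\delta$.

Write $(z)_r=z(z-1)\cdots(z-r+1)$. Suppose that $\tau$ has $r_J$ edges of type $J$. Then it covers $t_a=\sum_Jm_{aJ}r_J$ vertices of value $a$. Put
\[
w(\tau)=\frac{\prod_J\Bigl((y(J))_{r_J}\prod_a(m_{aJ}!)^{r_J}\Bigr)}{\prod_a(s_a)_{t_a}} .
\]
If $|\tau|\leqslant L$, then $r_J\leqslant L$ and $t_a\leqslant2L$, so $w(\tau)>0$.

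If $\tau$ covers $v$, then the sum in the statement equals $w(\tau)$. Suppose that $v$ is uncovered and has value $a$. There are $E_J=\prod_b\binom{s_b-t_b}{m_{bJ}}$ edges of type $J$ on the uncovered vertices. For each such edge $e$ we have
\[
w(\tau\cup\{e\})=w(\tau)\,\frac{y(J)-r_J}{E_J},
\]
and exactly $E_Jm_{aJ}/(s_a-t_a)$ of these edges contain $v$. Hence
\[
\sum_ew(\tau\cup\{e\})=w(\tau)\,\frac{\sum_Jm_{aJ}\,y(J)-t_a}{s_a-t_a}.
\]
The claim follows from \eqref{eq:fractional}, since $s_a-t_a\geqslant L$. \qed
\end{proof}

Put $\varepsilon=h\delta/L=\delta/20$.

\begin{lem}\label{treeweight}
Let $T$ be a decision tree over $K(3L)$ of height at most $h$, and let $\tau$ be a matching with $|\tau|\leqslant L-h$. Then
\[
(1-\varepsilon)w(\tau)\leqslant\sum_\sigma w(\tau\cup\sigma)\leqslant w(\tau),
\]
where $\sigma$ ranges over the branches of $T$ compatible with $\tau$. In particular, there is such a branch.
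\end{lem}
\begin{proof}
Give a node with matching $\sigma$ the weight $w(\tau\cup\sigma)$ if $\sigma$ is compatible with $\tau$, and the weight $0$ otherwise. The root has weight $w(\tau)$. By Lemma \ref{weights}, the total weight of the children of a query node lies between $1-\delta/L$ times its weight and its weight. It remains to use induction on the height and the inequality $(1-\delta/L)^h\geqslant1-\varepsilon$. \qed
\end{proof}

For the next two lemmas, fix an evaluation $(\varphi,(T_A))$ of a set $\Gamma$ over $K(3L)$. For $A\in\Gamma$, define
\[
Z(A)=\sum_{\sigma\text{ a $0$-branch of }T_A}w(\sigma).
\]
By Lemma \ref{treeweight}, we have $0\leqslant Z(A)\leqslant1$.

\begin{lem}\label{hypotheses}
If $\bot\in\Gamma$, then $Z(\bot)\geqslant1-\varepsilon$. If $C\in\Gamma\cap\PM(K(N))$, then $Z(C)=0$.
\end{lem}
\begin{proof}
By (E3), the tree $T_\bot$ has no $1$-branches, so the first claim follows from Lemma \ref{treeweight}. For the second claim, assume that $T_C$ has a $0$-branch $\sigma$.

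Case 1: $C=C_v$. By Lemma \ref{weights}, we can add at most one edge to $\sigma$ to get a matching $\tau$ that covers $v^\varphi$. Then $\varphi(\tau)$ contains an edge $e\ni v$. Take a branch $\sigma'$ of $T_{x_e}$ compatible with $\tau$. By (E3), it is a $0$-branch. By (E1), $\varphi(\sigma')$ is incompatible with $\{e\}$. But the matching $\varphi(\tau\cup\sigma')$ contains both of them.

Case 2: $C=\overline{x_e}\vee\overline{x_f}$. By (E3) and (E2), $\sigma$ forces $x_e$ and $x_f$ to $1$. Applying Lemma \ref{treeweight} twice, we extend $\sigma$ to a matching $\tau$ that contains branches of $T_{x_e}$ and $T_{x_f}$. These are $1$-branches, so $e,f\in\varphi(\tau)$. This is impossible, since $e$ and $f$ are distinct and intersect. \qed
\end{proof}

For each inference, choose formulas $A,B,C,D$ that present it as in Fig.~1. Its \emph{parts} are its premises and conclusions together with those of $A$, $B$, $C$, $D$, $C\vee D$ and $A\wedge B$ that occur in the rule. An inference has at most nine parts.

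\begin{lem}\label{inferences}
If all parts of an inference $I$ belong to $\Gamma$, then
\[
\sum_{A\text{ conclusion of }I}Z(A)\leqslant\sum_{A\text{ premise of }I}Z(A)+16\varepsilon .
\]
\end{lem}
\begin{proof}
Let $A_1,\dots,A_r$ be the parts of $I$, where $r\leqslant9$. Let $\Omega$ be the set of tuples $(\sigma_1,\dots,\sigma_r)$ such that $\sigma_i$ is a branch of $T_{A_i}$ and $\tau=\bigcup_i\sigma_i$ is a matching. We give such a tuple the weight $w(\tau)$.

Fix a tuple, and note that $|\tau|\leqslant9h$. If $A$ is a part or the dual of a part, then $\tau$ contains a unique branch of $T_A$. Denote its label by $\tau(A)$. By Lemma \ref{treeweight}, $\tau$ cannot force a formula of $\Gamma$ to both $0$ and $1$. So (E3) gives
\[
\tau(A)=1\iff\tau\text{ forces some member of }\dis(A)\text{ to }1 .
\]
Since $\dis(A\vee B)=\dis(A)\cup\dis(B)$, we get $\tau(A\vee B)=\max\{\tau(A),\tau(B)\}$ whenever these three labels are defined. By (E2), we have $\tau(\overline A)=1-\tau(A)$, and hence also $\tau(A\wedge B)=\min\{\tau(A),\tau(B)\}$. Thus the labels of the parts obey the truth tables. It follows that $I$ has at most as many conclusions with label $0$ as premises with label $0$.

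Let $Z'(A_i)$ be the total weight of the tuples in $\Omega$ in which $\sigma_i$ is a $0$-branch. Summing over $\Omega$, we obtain
\[
\sum_{A\text{ conclusion of }I}Z'(A)\leqslant\sum_{A\text{ premise of }I}Z'(A).
\]
Now fix $i$ and $\sigma_i$, and sum over the other coordinates one at a time. By Lemma \ref{treeweight}, the tuples with this $\sigma_i$ have total weight between $(1-\varepsilon)^8w(\sigma_i)$ and $w(\sigma_i)$. As $Z(A_i)\leqslant1$, this gives
\[
Z(A_i)-8\varepsilon\leqslant Z'(A_i)\leqslant Z(A_i).
\]
The lemma follows, because $I$ has at most two conclusions. \qed
\end{proof}

\begin{prop}\label{main}
There is a constant $c\in(0,1)$ such that the following holds for all $N,d\geqslant1$. If $\PM(K(N))$ has a circular refutation of depth $d$, size $S<2^{N^{c/d}}$ and total flow $\Phi$, then $\delta\Phi>1$.
\end{prop}
\begin{proof}
The assignment making all variables false satisfies the clauses $\overline{x_e}\vee\overline{x_f}$. So some $C_v$ is a line, and $S\geqslant2N+1\geqslant3$.

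Let $\Gamma$ be the closure, under subformulas and duals, of the set of parts of all inferences. For every part $A$ there is a line $B$ with $\dis(A)\subseteq\dis(B)$. Hence $A$ has depth at most $d$, and its proper subformulas are subformulas of lines. There are at most $S+S^2+2S^3\leqslant4S^3$ inferences, so
\[
|\Gamma|\leqslant2(S+36S^3)\leqslant74S^3 .
\]
We also have $2|W|N\leqslant2S^2$.

Put $k=\max\{k_0,\lceil\log_2(74S^3)\rceil\}$. Since $\log_2S>3/2$, there is an absolute constant $c_1\geqslant1$ such that $k\leqslant(\log_2S)^{c_1}$. With $c=1/(50c_1)$ we get
\[
k^{50d}\leqslant(\log_2S)^{d/c}<N.
\]
By Proposition \ref{evaluation}, $\Gamma$ has an evaluation over $K(3L)$. Apply \eqref{eq:balance} to the corresponding function $Z$.

By Lemma \ref{hypotheses}, the hypotheses contribute $0$ to the left side, and $\bot$ contributes at least $1-\varepsilon$. All other terms on the left are nonnegative. By Lemma \ref{inferences}, the right side is at most $16\varepsilon\Phi$. Since $\Phi\geqslant1$, we conclude that $1\leqslant17\varepsilon\Phi=\frac{17}{20}\delta\Phi$. \qed
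\end{proof}

In the parity case $\delta=0$, so no such refutation exists, and Theorem \ref{parity} is proved. In the coin case we obtain $\Phi>2^N$, which is the lower bound of Theorem \ref{coins}.

\section{Circular proofs and axiom schemes}
\label{s6}

In this section we complete the proof of Theorem \ref{coins} and derive consequences for ordinary proofs.

We use two sets of inferences of the kind that refute the pigeonhole principle in \cite{AL}. Given distinct variables $x_1,\dots,x_t$, write $D_i=x_1\vee\dots\vee x_i$ and $D_0=\bot$. The set $\Lambda^+(x_1,\dots,x_t)$ consists of the cuts
\[
\frac{D_i\qquad\overline{x_i}}{D_{i-1}}\qquad(1\leqslant i\leqslant t).
\]
With unit flows, its net effect is to consume $D_t$ and each $\overline{x_i}$ once and to produce $\bot$ once. The set $\Lambda^-(x_1,\dots,x_t)$ consists of the splits and cuts
\[
\frac{D_{i-1}}{D_i\qquad D_{i-1}\vee\overline{x_i}}\quad(1\leqslant i\leqslant t),\qquad
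\frac{D_j\vee\overline{x_i}\qquad\overline{x_j}\vee\overline{x_i}}{D_{j-1}\vee\overline{x_i}}\quad(1\leqslant j<i\leqslant t).
\]
Its net effect is to consume $\bot$ and each $\overline{x_j}\vee\overline{x_i}$ once and to produce $D_t$ and each $\overline{x_i}$ once.

\begin{lem}\label{upper}
The set $\Coin_N$ has a circular resolution refutation of size $N^{O(1)}$ and total flow $2^NN^{O(1)}$.
\end{lem}
\begin{proof}
Let $\omega(v)$ be the value of a vertex $v$. On the variables $x_e$ with $e\ni v$, take $\Lambda^+$ if $\omega(v)>0$ and $\Lambda^-$ if $\omega(v)<0$. Give these inferences the flow $|\omega(v)|$. Then
\[
\bal(\overline{x_e})=-\sum_{v\in e}\omega(v)=0,\qquad\bal(\bot)=\sum_v\omega(v)=1,
\]
and all other clauses outside $\Coin_N$ have balance $0$. \qed
\end{proof}

This finishes the proof of Theorem \ref{coins}. In the same way, one copy of $\Lambda^+$ for each of $t+1$ pigeons and one copy of $\Lambda^-$ for each of $t$ holes refute the usual pigeonhole clauses $\mathsf{PHP}_t$ with polynomial size and polynomial total flow.

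Let $\Psi=(\Psi_t)$ be a family of unsatisfiable sets of nonempty clauses. A \emph{$\Psi$-axiom} is a formula $\bigvee_{C\in\Psi_t}\overline{C\theta}$, where $\theta$ is a substitution. The system $\mathsf F_d+\Psi$ consists of the ordinary proofs of depth $d$ that may use $\Psi$-axioms in which the substituted formulas have depth at most $d$. For each axiom used, the sizes of $\Psi_t$ and of the substituted formulas count towards the size of the proof.

\begin{lem}\label{simulation}
Suppose that the sets $\Psi_t$ have circular resolution refutations of size polynomial in their own size. Then a refutation of size $S$ in $\mathsf F_d+\Psi$ can be turned into a circular refutation of the same clauses of depth $d+1$ and size $S^{O(1)}$. If the refutations of $\Psi_t$ also have polynomial total flow, then the new refutation has total flow $S^{O(1)}$.
\end{lem}
\begin{proof}
First we make the refutation tree-like, following Kraj\'{\i}\v{c}ek \cite{Kra}. Let $A_1,\dots,A_r=\bot$ be its lines, and put $E_i=\overline{A_1}\vee\dots\vee\overline{A_i}$ and $E_0=\bot$. The formula $E_r$ is a weakening of the axiom $\bot\vee\top$. A cut of $E_i$ with $E_{i-1}\vee A_i$ gives $E_{i-1}$. So it suffices to derive each formula $E_{i-1}\vee A_i$ once.

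If $A_i$ is a hypothesis or an axiom of either kind, we use weakening. Otherwise, for each premise $A_j$ of $A_i$, the formula $E_{i-1}\vee A_j$ is a weakening of the axiom $A_j\vee\overline{A_j}$. We then apply the original rule with $E_{i-1}$ added to its side formulas. All these inferences get unit flow. It remains to produce one copy of $A_i$ for each line $A_i$ that is a $\Psi$-axiom.

Let $P=\bigvee_{C\in\Psi_t}\overline{C\theta}$ be such a line. In the circular refutation of $\Psi_t$, replace each line $B$ by $P\vee B\theta$ and keep the flows. Inferences remain inferences, except that an instance of $\mathsf{ax}$ must now be followed by a weakening. For $C\in\Psi_t$, the formula $P\vee C\theta$ is a weakening of the axiom $C\theta\vee\overline{C\theta}$. If $C$ had negative balance, we add these two inferences with flow $-\bal(C)$. Now all balances are nonnegative, and $P=P\vee\bot$ has positive balance. The total flow of this refutation has grown by at most a constant factor.

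All formulas used have depth at most $d+1$ and size $S^{O(1)}$, and there are $S^{O(1)}$ of them. \qed
\end{proof}

Combining Lemma \ref{simulation} with Theorems \ref{parity} and \ref{coins}, we get the following.

\begin{thm}\label{schemes}
Suppose that the sets $\Psi_t$ have polynomial-size circular resolution refutations. Then refutations of $\Par_N$ in $\mathsf F_d+\Psi$ have size $2^{\Omega(N^{c/(d+1)})}$. The same bound holds for refutations of $\Coin_N$ in $\mathsf F_d+\mathsf{PHP}$.
\end{thm}

Circular resolution and Sherali--Adams with twin variables and binary coefficients polynomially simulate each other on sets of clauses \cite{AL}. Hence the first claim extends the results of \cite{Ajt90,BP} from the pigeonhole principle to every scheme that is easy for Sherali--Adams. The second claim and Lemma \ref{upper} show that $\mathsf F_d+\mathsf{PHP}$ does not polynomially simulate Sherali--Adams for any constant $d$.

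Finally, we compare Theorem \ref{parity} with known upper bounds. The counting method of Buss \cite{Buss} gives polynomial-size Frege refutations of $\Par_N$, and indeed $\mathsf{TC}^0$-Frege refutations. Filmus, Pitassi and Santhanam \cite{FPS} proved the following. If a sequence of sets of clauses has Frege refutations of size $N^{O(1)}$, then there is a constant $a$ such that, for each sufficiently large fixed $d$ and all large $N$, it has ordinary refutations of depth $d$ and size at most $2^{N^{a/d}}$. Thus Theorem \ref{parity} is optimal up to the value of $c$.

\begin{cor}
Polynomial-size circular refutations of $\Par_N$ require depth $\Omega(\log N/\log\log N)$. In particular, circular Frege of constant depth does not polynomially simulate Frege or $\mathsf{TC}^0$-Frege. Moreover, there is a constant $b$ such that, for every fixed $d\geqslant1$, circular Frege of depth $d$ does not polynomially simulate ordinary Frege of depth $bd$ on sets of clauses.
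\end{cor}
\begin{proof}
For a refutation of polynomial size, Theorem \ref{parity} gives $N^{c/d}=O(\log N)$. For the last claim, take a sufficiently large integer $b\geqslant2a/c$. Then $\Par_N$ has ordinary refutations of depth $bd$ and size at most $2^{N^{c/(2d)}}$, and $2^{N^{c/d}}$ is superpolynomial in this quantity. \qed
\end{proof}

\section{Conclusion and Future Work}
\label{s7}

Circular proofs of bounded depth can add up linear constraints with arbitrary integer coefficients, as in Lemma \ref{upper}. Theorem \ref{coins} shows that no constant depth can make up for a polynomial bound on these coefficients. Theorem \ref{parity} shows that even unbounded coefficients do not yield the simplest divisibility argument.

We have not tried to optimize the constant $c$. Our argument separates depth $d$ from depth $O(d)$, and we do not know whether consecutive depths of circular Frege can be separated by sets of clauses. It would also be interesting to prove Theorem \ref{parity} for Tseitin formulas on grids, where the restrictions of \cite{Has21} are a natural tool.

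\newpage
\section*{Appendix.}
\subsection*{Proof of Lemma \ref{switching}}

Put $\ell=16k$ and $p=\ell/n\leqslant1/2$. Choose a full matching $M$ uniformly at random, and delete each of its edges independently with probability $p$. Let $P(\rho)$ be the probability that the remaining matching is $\rho$.

For a matching $\rho$ of $G[n]$ and an edge $e$ of $G$, let $\ell_e(\rho)$ be $n$ minus the number of edges of shape $e$ in $\rho$. We call $\rho$ \emph{typical} if $P(\rho)>0$ and $\ell/2\leqslant\ell_e(\rho)\leqslant2\ell$ for all $e$. For the random matching, each $\ell_e$ is binomial with mean $\ell$. By the Chernoff bounds, the random matching fails to be typical with probability at most
\[
2^k\cdot2\exp(-\ell/8)<1/2 .
\]
A typical $\rho$ leaves $1+\sum_{e\ni u}\ell_e(\rho)\leqslant7\ell$ vertices of each class $V_u$ uncovered. Below, an edge \emph{avoids} a matching if it contains no vertex covered by that matching.

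\medskip
Step 1: adding edges increases the probability. If $G$ has $m$ edges and $\rho$ is contained in a full matching, then
\[
P(\rho)=\Pr[\rho\subseteq M]\,(1-p)^{|\rho|}\,p^{\,nm-|\rho|}.
\]
Suppose that exactly $r$ edges of shape $e$ avoid $\rho$, and let $f$ be one of them. Every full matching containing $\rho$ has exactly $\ell_e(\rho)$ of these edges. Permutations of the uncovered vertices within their classes act transitively on them. Hence $\Pr[f\in M\mid\rho\subseteq M]=\ell_e(\rho)/r$, and
\[
P(\rho\cup\{f\})=P(\rho)\cdot\frac{1-p}{p}\cdot\frac{\ell_e(\rho)}{r}.
\]
Now let $\rho$ be typical, and let $\mu\supseteq\rho$ be a matching with $|\mu|=|\rho|+k$. Add the edges of $\mu\setminus\rho$ one at a time. At each step we have $\ell_e\geqslant\ell/2-k\geqslant1$ and $r\leqslant(7\ell)^3$. Since $(1-p)/p\geqslant n/(2\ell)$, we obtain
\begin{equation}\label{eq:gain}
P(\rho)\leqslant\Bigl(\frac{2\ell(7\ell)^3}{n}\Bigr)^kP(\mu).
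\end{equation}

\medskip
Step 2: the canonical tree. Fix one of the sets $\mathcal F$. Order its members, as well as the vertices and edges of $G[n]$. Let $G[n]-\rho$ be the hypergraph consisting of the vertices not covered by $\rho$ and the edges avoiding $\rho$. We define a decision tree $T(\mathcal F,\rho)$ over $G[n]-\rho$ in stages, starting with $\pi_0=\rho$.

At stage $i\geqslant1$, let $\gamma_i$ be the first member of $\mathcal F$ compatible with $\pi_{i-1}$. If there is none, output $0$. If $\gamma_i\subseteq\pi_{i-1}$, output $1$. Otherwise put $\sigma_i=\gamma_i\setminus\pi_{i-1}$ and query, in order, all vertices covered by $\sigma_i$. Let $\pi_i$ be $\pi_{i-1}$ together with the answers.

Each completed stage enlarges the matching, so the tree is finite. If $\pi$ is a $1$-branch, then $\rho\cup\pi$ contains a member of $\mathcal F$. If $\pi$ is a $0$-branch, then $\rho\cup\pi$ is incompatible with all members of $\mathcal F$. We call $\rho$ \emph{bad} for $\mathcal F$ if it is typical and $T(\mathcal F,\rho)$ has height greater than $h=3k$.

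\medskip
Step 3: encoding a bad matching. Let $\rho$ be bad, and fix a path with more than $3k$ query nodes. Stage $i$ makes at most $3|\sigma_i|$ queries. So there is a first stage $j$ on this path with $|\sigma_1|+\dots+|\sigma_j|\geqslant k$. Shrink $\sigma_j$ to a nonempty subset so that this sum equals $k$. The stages before $j$ are completed on the path.

The edges of $\sigma_i$ avoid $\pi_{i-1}$, and for $i<j$ their vertices are covered by $\pi_i$. Therefore
\[
\mu_i=\pi_{i-1}\cup\sigma_i\cup\sigma_{i+1}\cup\dots\cup\sigma_j\qquad(1\leqslant i\leqslant j)
\]
is a matching, and $\mu_1$ extends $\rho$ by exactly $k$ edges. We need two observations.

First, $\gamma_i$ is the first member of $\mathcal F$ compatible with $\mu_i$. Indeed, the earlier members are incompatible with $\pi_{i-1}\subseteq\mu_i$. For $i<j$ we have $\gamma_i\subseteq\mu_i$. For $i=j$, both $\gamma_j$ and $\mu_j$ are contained in the matching $\pi_{j-1}\cup\gamma_j$.

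Second, every answer at a stage $i<j$ avoids $\mu_i\setminus\sigma_i$. Indeed, it belongs to $\pi_i\setminus\pi_{i-1}$, and the edges of $\sigma_{i+1},\dots,\sigma_j$ avoid $\pi_i$. Since $\rho\subseteq\mu_i\setminus\sigma_i$, at most $3(7\ell)^2$ edges through the queried vertex avoid $\mu_i\setminus\sigma_i$.

We encode $\rho$ by $\mu_1$ and the following data:
\begin{enumerate}
\item for each of the $k$ edges of $\sigma_1,\dots,\sigma_j$, its position in the corresponding $\gamma_i$, and a bit telling whether it is the last edge of $\sigma_i$;
\item for each query at a stage $i<j$, the position of the answer among the edges that contain the queried vertex and avoid $\mu_i\setminus\sigma_i$. This list is padded to length $3k$.
\end{enumerate}
As $|\gamma_i|\leqslant3k$, the data take at most $(6k)^k\bigl(3(7\ell)^2\bigr)^{3k}$ values.

The code determines $\rho$. Knowing $\mu_i$, we find $\gamma_i$ by the first observation and read off $\sigma_i$ from the first list. If this list is exhausted, then $i=j$. Otherwise we recover the answers of stage $i$ from the second list, and their union with $\mu_i\setminus\sigma_i$ is $\mu_{i+1}$. At the end, $\rho=\mu_1\setminus(\sigma_1\cup\dots\cup\sigma_j)$.

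We now sum \eqref{eq:gain} with $\mu=\mu_1$ over all bad $\rho$. For fixed data, distinct $\rho$ give distinct $\mu_1$, and $\sum_\mu P(\mu)=1$. Hence
\[
\sum_{\rho\text{ bad}}P(\rho)\leqslant
\Bigl(\frac{2\ell(7\ell)^3\cdot6k\cdot27(7\ell)^6}{n}\Bigr)^k
=\Bigl(\frac{324\,k\ell(7\ell)^9}{k^{12}}\Bigr)^k\leqslant4^{-k}.
\]
The last inequality holds for $k\geqslant k_0$, because the numerator is $O(k^{11})$.

\medskip
Step 4: passing to $G$. The probability that the random matching is not typical, or is bad for one of the given sets, is less than $1/2+2^k4^{-k}<1$. So there are a full matching $M$ and a matching $\rho\subseteq M$ such that all trees $T(\mathcal F,\rho)$ have height at most $h$.

The mapping $\chi(\tau)=\psi_M(\tau)\setminus\rho$ is a reduction of $G[n]-\rho$ to $G$. Put $T_{\mathcal F}=T(\mathcal F,\rho)^\chi$. By Lemma \ref{pullback}, this tree has height at most $h$. For each of its $a$-branches $\tau$, the matching $\psi_M(\tau)$ contains $\rho\cup\pi$ for some $a$-branch $\pi$ of $T(\mathcal F,\rho)$. Both claims of the lemma now follow from Step 2. \qed

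\end{document}
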